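# The exact isoperimetric peak of complete trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the vertex-isoperimetric peak of the complete binary, ternary and quaternary trees of every depth. Bonato, Mandic, Marbach and Ritchie had determined it for complete $q$-ary trees with $q\ge5$. For $q=3,4$ they left an additive constant gap, and for $q=2$ a gap growing logarithmically with the depth. The peak is now known exactly for every complete tree.

## 1. Introduction

For a set $A$ of vertices of a graph, let $\partial A$ be the set of vertices outside $A$ that have a neighbour in $A$. Put
$$\varphi(s)=\min\{|\partial A| : |A|=s\}.$$
The *vertex-isoperimetric peak* of the graph is $\max_s\varphi(s)$. We write $\Phi_q(d)$ for the peak of the complete $q$-ary tree of depth $d\ge1$, whose leaves are at distance $d$ from the root. Clearly $\Phi_q(d)\ge 1$.

### Previous results

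After work of Otachi and Yamazaki [7] and of Bharadwaj and Chandran [1], Vrťo [8] proved $\frac3{40}(d-2)\le\Phi_q(d)\le d$. The best previous bounds we know of are due to Bonato, Mandic, Marbach and Ritchie [2, Section 3]:

- For $q\ge5$, $\Phi_q(d)=d$.
- For $q\in\{3,4\}$, with the upper bound proved for sufficiently large $d$,
$$d-\lceil\log_q (2d)\rceil\le\Phi_q(d)\le d-\lfloor\log_q d\rfloor+2 .$$
- For $q=2$,
$$\frac{d-\log_2d-3-\log_23}{2}\le\Phi_2(d)\le\Big\lceil \frac d2\Big\rceil .$$

The last upper bound is the pathwidth of the tree. (For $q=3,4$, the introduction of [2] prints the lower bound as $d-\log_qd+1-\log_q2$. The term $+1$ is $-1$ in the result proved there, and the printed version fails for $q=3$, $d=4$.)

More recently, Collins, Messinger and Trenk [4] described the sets with at most three boundary vertices in a complete binary tree.

### New results

We close all three remaining gaps.

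**Theorem 1.** *Let $d,k\ge1$ be integers.*

*(a) If $d\ne2$, then $\Phi_2(d)\le k$ if and only if $2^{\,d+2-2k}\le 3k$. Also $\Phi_2(2)=1$.*

*(b) $\Phi_3(d)\le k$ if and only if $3^{\,d+1-k}\le 4k$.*

*(c) $\Phi_4(d)\le k$ if and only if $4^{\,d+1-k}\le 3k+1$.*

Thus the peak is the least positive integer $k$ satisfying the stated inequality. Equivalently, the largest depth $D_q(k)$ at which the peak is at most $k$ is
$$
\begin{aligned}
D_2(k)&=2k-2+\lfloor\log_2 (3k)\rfloor\qquad(k\ge2),\\
D_3(k)&=k-1+\lfloor\log_3(4k)\rfloor,\\
D_4(k)&=k-1+\lfloor\log_4(3k+1)\rfloor .
\end{aligned}
$$

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $D_2(k)$ | 2 | 4 | 7 | 9 | 11 | 14 | 16 | 18 |
| $D_3(k)$ | 1 | 2 | 4 | 5 | 6 | 7 | 9 | 10 |
| $D_4(k)$ | 1 | 2 | 3 | 4 | 6 | 7 | 8 | 9 |

For binary trees, the earlier bounds did not determine even the second-order term. If $k=\Phi_2(d)\ge2$, then $D_2(k-1)<d\le D_2(k)$, so $d=2k+\log_2k+O(1)$. This gives the following.

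**Corollary.** *$\Phi_2(d)=\frac12(d-\log_2d)+O(1)$. In particular, the pathwidth of the complete binary tree exceeds its peak by $\frac12\log_2d+O(1)$.*

### Methods

The proof is self-contained and does not use the compressions of [2].

For the lower bounds we write $(q-1)|A|$ as a short signed sum of multiples of powers of $q$, plus a remainder. Signed expansions and counts of digit changes have been used for binary trees in [3, 4, 5, 6]. The remainder has order $|\partial A|$, which is the scale that decides the exact answer. We therefore track it precisely, and for $q=2,4$ we also analyse the shortest expansions.

For the upper bounds we build a set of nearly the right size along a path from the root, and correct its size by changes along that path. A correction of this kind appears in the upper bound of [2] for $q=3,4$. The binary case also requires recolouring the entire path, which accounts for the factor $3$ in (a).

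### Notation

Throughout, $n=d+1$ and $V$ is the vertex set of the tree. Leaves have *height* $1$ and the root has height $n$. A *subtree* always means a set $T(v)$ consisting of a vertex $v$ and all its descendants. If $v$ has height $j$, then $T(v)$ has
$$t_j=\frac{q^j-1}{q-1}$$
vertices. We have $t_0=0$ and $t_{j+1}=qt_j+1$, and a subtree of height $0$ is understood to be empty. The *child subtrees* of $v$ are the sets $T(w)$ with $w$ a child of $v$.

## 2. A counting identity

Let $\emptyset\ne A\subsetneq V$. Put $\varepsilon=1$ if the root is in $A$, and $\varepsilon=0$ otherwise. For $x\in\partial A$, define:

- $j_x$ to be the height of $x$ minus one;
- $c_x$ to be the number of children of $x$ in $A$;
- $p_x=1$ if $x$ has a parent in $A$, and $p_x=0$ otherwise;
- $a_x=c_x-qp_x$, so that $|a_x|\le q$.

Set
$$M=\varepsilon q^n+\sum_{x\in\partial A}a_xq^{j_x},\qquad R=-\varepsilon+\sum_{x\in\partial A}(p_x-c_x).\tag{1}$$

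**Lemma 2.** *We have $(q-1)|A|=M+R$. If $|\partial A|\le k$, then $-qk\le R\le k-1$.*

*Proof.* Telescoping along paths from the root gives
$$\mathbf 1_A=\varepsilon\mathbf 1_V+\sum_{v\ne\text{root}}\big(\mathbf 1_A(v)-\mathbf 1_A(\text{parent of }v)\big)\mathbf 1_{T(v)}.$$
The nonzero summands correspond to edges leaving $A$, and each such edge has exactly one end in $\partial A$. Hence
$$|A|=\varepsilon t_n+\sum_{x\in\partial A}(c_xt_{j_x}-p_xt_{j_x+1}).$$
Multiplying by $q-1$ proves the identity.

Each $p_x-c_x$ lies in $[-q,1]$. If $\varepsilon=1$, a highest vertex $x$ outside $A$ lies in $\partial A$ and has $p_x-c_x\ge1-q$. If $\varepsilon=0$, the parent $x$ of a highest vertex of $A$ lies in $\partial A$ and has $p_x-c_x\le-1$. In both cases the bounds on $R$ follow. ∎

## 3. Lower bounds

We prove the "only if" parts of Theorem 1. In each case we assume that the stated inequality fails, and exhibit an integer $s$ with $0<s<t_n$ and $\varphi(s)>k$. Residues modulo $q^n$ are written with $n$ base-$q$ digits, the most significant first.

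### 3.1. Binary trees

Let $q=2$, $d\ne2$ and $G=2^{n-2k}$, and assume $2G>3k$. Then
$$G\ge k+2.\tag{2}$$
For $k\ge3$ this follows from $G\ge(3k+1)/2$. For $k=2$ it follows from $G>3$. For $k=1$ we have $2^d>3$ and $d\neq2$, so $G=2^{d-1}\ge4$.

Put
$$L=\sum_{i=1}^k2^{n-2i},\qquad s=L+G-2k-1,$$
and suppose that $|A|=s$ and $|\partial A|\le k$. By Lemma 2,
$$L-G<L+G-3k\le M\le L+G-1 .$$
Thus $0<M<2^n$, and the binary expansion of $M$ is
$$(01)^{k-1}\,0\,w\tag{3}$$
for some nonzero word $w$ of length $n-2k+1$.

For a residue $z$ modulo $2^n$ with digits $z_{n-1}\dots z_0$, let $\operatorname{alt}(z)$ be the number of unequal adjacent pairs in the word $z_{n-1}\dots z_0\,0$. Adding or subtracting a power of two flips one interval of digits, possibly empty. So it increases $\operatorname{alt}$ by at most $2$. Moreover $\operatorname{alt}(0)=0$, and $\operatorname{alt}(-2^j)\le1$ for all $j\ge0$.

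By (3), $\operatorname{alt}(M)\ge2k$. By (1), $M$ is congruent modulo $2^n$ to the sum of the at most $k$ numbers $a_x2^{j_x}$. Each of these is zero or a signed power of two. If one were zero or negative, then adding it first would give $\operatorname{alt}(M)\le2k-1$. The same bound would hold if there were fewer than $k$ of them.

Therefore $|\partial A|=k$ and every $a_x$ is positive. This means $p_x=0$ and $c_x\ge1$ for all $x\in\partial A$, so $R\le-k$. Since $M<2^n$, it also forces $\varepsilon=0$.

Hence $M$ is a sum of $k$ powers of two and has at most $k$ digits equal to $1$. So $w$ contains just one $1$, and $M\le (L-G)+G=L$. Consequently
$$L+G-2k-1=s=M+R\le L-k,$$
contradicting (2). ∎

### 3.2. A lemma on digits

Now let $q\ge3$. A *term of exponent $j$* is an expression $aq^j$ with integers $j\ge0$ and $|a|\le q-1$. Each summand $a_xq^{j_x}$ in (1) can be written as a term, raising the exponent by one if $|a_x|=q$. Thus $M$ is congruent modulo $q^n$ to a sum of $|\partial A|$ terms.

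**Lemma 3.** *Let $0\le\ell<n$. Suppose that the first $\ell$ digits of a residue $z$ modulo $q^n$ lie in $\{1,\dots,q-2\}$, and that its remaining digits are not all zero. Then every sum of terms congruent to $z$ modulo $q^n$ has at least $\ell+1$ terms.*

*Proof.* Fix such a sum and put $b=n-\ell$. For $b\le j\le n$, let $N_j$ be the number of its terms of exponent less than $j$, and let $Y_j$ be their sum. Then $Y_j\equiv z\pmod{q^j}$. We prove by induction on $j$ that
$$|Y_j|\le q^{\,b+N_j-1}\qquad\text{and}\qquad b+N_j-1\ge j.\tag{4}$$

Since $z\not\equiv0\pmod{q^b}$, we have $N_b\ge1$. Also $|Y_b|\le N_bq^b\le q^{b+N_b-1}$. This proves (4) for $j=b$.

Suppose (4) holds for some $j<n$. If $|Y|\le q^e$ with $e\ge j$, then adding a term of exponent $j$ to $Y$ gives a number of absolute value at most $q^{e+1}$. Adding the terms of exponent $j$ one at a time therefore proves the first inequality of (4) for $j+1$.

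By the hypothesis on the digits, the least nonnegative residue of $z$ modulo $q^{j+1}$ lies strictly between $q^j$ and $q^{j+1}-q^j$. Hence $|Y_{j+1}|>q^j$. Together with the first inequality, this gives the second.

Taking $j=n$ in (4) gives $N_n\ge\ell+1$. ∎

### 3.3. Ternary trees

Let $q=3$ and assume $G=3^{n-k}>4k$. Put
$$L=\sum_{i=1}^k3^{n-i},\qquad s=\frac{L+k}2 .$$
The number $s$ is an integer because $L\equiv k\pmod2$. If $|A|=s$ and $|\partial A|\le k$, then Lemma 2 gives
$$L+1\le M\le L+4k<L+G.$$
So the first $k$ digits of $M$ equal $1$, and the others are not all zero. But $M$ is congruent to a sum of at most $k$ terms, contradicting Lemma 3. ∎

### 3.4. Quaternary trees

Let $q=4$ and assume $G=4^{n-k}>3k+1$. Since $G\equiv1\pmod3$, we have $G\ge3k+4$. Put
$$L=G+\sum_{i=1}^k4^{n-i},\qquad s=\frac{L-k+2}{3}.$$
The digits of $L$ are $k-1$ ones, then a two, then zeros. Write $\sigma$ for the base-$4$ digit sum. Then $\sigma(L)=k+1$, so $L\equiv k+1\pmod 3$ and $s$ is an integer.

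Suppose that $|A|=s$ and $|\partial A|\le k$. By Lemma 2,
$$L-G<L-2k+3\le M\le L+3k+2<L+G.$$
If $M\ne L$, then the first $k$ digits of $M$ lie in $\{1,2\}$ and the others are not all zero, contradicting Lemma 3. Thus
$$M=L,\qquad R=2-k.\tag{5}$$

*Claim. No sum of at most $k$ terms that is congruent to $L$ modulo $4^n$ contains a term $-4^j$.*

Otherwise $L+4^j$ would be congruent to a sum of at most $k-1$ terms. Modulo $4^n$, adding $4^j$ to $L$ either changes nothing or raises one digit by one, without a carry. The first $k-1$ digits therefore remain in $\{1,2\}$, and the next digit remains nonzero. This contradicts Lemma 3 with $\ell=k-1$, and proves the claim.

By the claim, every negative $a_x$ is $-2$ or $-3$. Moreover, the vertices $x$ with $a_x<0$ have distinct exponents $j_x$. Indeed, two such terms with the same exponent $j$ could be replaced by the two terms $-4^{j+1}$ and $a4^j$, where $a\in\{0,-1,-2\}$, contrary to the claim.

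Let $Q$ be the number of $x\in\partial A$ with $a_x<0$, and let $Z=\sum_{a_x<0}|a_x|4^{j_x}$. Then $Z$ has exactly $Q$ nonzero digits, and $\sigma(Z)=\sum_{a_x<0}|a_x|$.

All digits of $L$ are at most $2$. So when $L$ and $Z$ are added, a carry can leave a position only if $Z$ has a nonzero digit there. Each carry lowers the digit sum by $3$, and therefore
$$\sigma(L+Z)\ge k+1+\sum_{a_x<0}|a_x|-3Q.$$
On the other hand, $L+Z=\varepsilon4^n+\sum_{a_x>0}a_x4^{j_x}$. As $\sigma$ is subadditive,
$$\sigma(L+Z)\le\varepsilon+\sum_{a_x>0}a_x .$$
Together these give $\varepsilon+\sum_x a_x+3Q\ge k+1$.

Finally, $p_x-c_x=-a_x-3p_x$, and $p_x=1$ whenever $a_x<0$. Hence
$$R=-\varepsilon-\sum_xa_x-3\sum_xp_x\le-\varepsilon-\sum_xa_x-3Q\le-k-1,$$
contradicting (5). ∎

## 4. Upper bounds for ternary and quaternary trees

Let $q\in\{3,4\}$ and assume the inequality in (b) or (c), respectively. Put $m=n-k$ and $\lambda=5-q$. If $m\ge1$, the assumption gives
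$$t_m-1\le\lambda(k-1).\tag{6}$$
For $q=3$ this uses that $3^m$ is odd, so that $3^m\le4k-1$.

Fix $s$ with $0<s<t_n$. We construct a partition $V=A\cup X\cup B$ with $|A|=s$, $|X|\le k$ and no edge between $A$ and $B$. Then $\partial A\subseteq X$, so $\varphi(s)\le k$.

**The descent.** We walk down from the root. When we arrive at a vertex $u$ of height $j+1$, all vertices outside $T(u)$ have been assigned to a part. The *demand* $r=s-|A|$ satisfies $0<r<t_{j+1}$, and in particular $j\ge1$.

If $u$ is the root or its parent lies in $X$, we take one of the following *free steps* when it applies.

- If $r<t_j$, put $u$ and $q-1$ of its child subtrees into $B$. Move to the remaining child.
- If $r>(q-1)t_j$, put $u$ and $q-1$ of its child subtrees into $A$. The new demand lies in $[0,t_j-1]$. If it is zero, put the remaining child into $X$ and its proper descendants into $B$, and finish. Otherwise move to that child.

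In all other cases we take a *cut step*.

- Write $r=at_j+r'$ with $0\le r'<t_j$, so that $0\le a\le q$. Put $u$ into $X$ and $a$ of its child subtrees into $A$. If $r'=0$, put the other child subtrees into $B$ and finish. Otherwise $a\le q-1$; put $q-1-a$ child subtrees into $B$ and move to the remaining child.

We halt after the $k$th cut step if we have not finished earlier. Two free steps are never consecutive, so no edge between $A$ and $B$ is created. If the descent finishes, we have the required partition.

Suppose instead that it halts unfinished, after $k$ cut steps and $f$ free steps. The unassigned vertices form a subtree $U$ of height $m-f$, attached to the last cut vertex. The demand satisfies $0<r<t_{m-f}$. Hence $m-f\ge2$, and (6) applies.

**The correction.** Call one of the first $k-1$ cut vertices *flexible* if it is not adjacent to a vertex at which a free step was taken. There are at least $k-1-2f$ flexible vertices.

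Let $u$ be flexible. Its neighbours on the path of the descent lie in $X$. So free steps were permitted at $u$, but neither applied, and the remainder $r'$ at $u$ was nonzero. Its value of $a$ therefore lies in $\{1,\dots,q-2\}$. We define two operations.

- *Raising, available if $a=q-2$.* Exactly one child subtree of $u$ off the path was put into $B$. Move its root to $X$, and move $u$ to $A$.
- *Lowering, available if $a=1$.* Exactly one child subtree of $u$ off the path was put into $A$. Move its root to $X$, and move $u$ to $B$.

Raising increases $|A|$ by one, lowering decreases it by one, and neither changes $|X|$. Any set of raisings can be performed together without creating an edge between $A$ and $B$, since all neighbours of a raised vertex then lie in $A\cup X$. Likewise, any set of lowerings can be performed together.

Let $\alpha$ and $\beta$ be the numbers of available raisings and lowerings. A flexible vertex allows both operations if $q=3$, and exactly one if $q=4$. By (6),
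$$\alpha+\beta\ge\lambda(k-1-2f)\ge t_m-1-4f\ge t_{m-f}-1,$$
where the last step uses $t_m-t_{m-f}\ge fq^{m-f}\ge9f$.

It follows that $r\le\alpha$ or $t_{m-f}-r\le\beta$. In the first case, put $U$ into $B$ and perform $r$ raisings. In the second, put $U$ into $A$ and perform $t_{m-f}-r$ lowerings. The last cut vertex stays in $X$, so either way we obtain the required partition.

This completes the proof of (b) and (c). ∎

## 5. The upper bound for binary trees

Let $q=2$. Call an integer *good* if it is the size of a vertex set with at most $k$ edges leaving it. Equivalently, it is the number of black vertices in a black-and-white colouring with at most $k$ bichromatic edges.

**Lemma 4.** *If $g$ is good and $0\le s\le g\le s+k$, then $\varphi(s)\le k$. In particular, $\varphi(s)\le k$ whenever $s$ lies between two good integers that differ by at most $k+1$.*

*Proof.* Let $S$ have size $g$, with $e\le k$ edges leaving it, and put $i=g-s\le k$. Choose $D\subseteq S$ of size $i$ that meets at least $\min(i,e)$ of these edges. Every vertex of $\partial(S\setminus D)$ lies in $D$ or is the outer end of one of the other edges leaving $S$. So
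$$|\partial(S\setminus D)|\le i+e-\min(i,e)=\max(i,e)\le k.$$
For the second statement, either $s$ equals the smaller good integer, or the larger one is at most $s+k$. ∎

For $k=1$, the integers $0,1,2,3$ are good when $d=1$, and $0,1,3,4,6,7$ are good when $d=2$. So $\Phi_2(1)=\Phi_2(2)=1$. This settles $k=1$, for which the inequality in (a) holds only when $d=1$.

From now on let $k\ge2$, and assume
$$H=2^{n+1-2k}\le3k.$$
Fix $s$ with $0\le s\le t_n$. We show that $\varphi(s)\le k$.

### 5.1. The descent

We colour the tree from the top. At each stage there is a current vertex $u$, of height $h$ and colour $c$. The coloured vertices are $u$ and those outside $T(u)$. Write $\bar c$ for the other colour. We maintain an integer $r\in[0,t_{h-1}]$ with the following property:

> Giving colour $\bar c$ to exactly $r$ proper descendants of $u$, and colour $c$ to the others, produces exactly $s$ black vertices in the whole tree.

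We start at the root. If $s\le t_{n-1}$, colour it white and take $r=s$. Otherwise colour it black and take $r=t_n-s\le t_{n-1}$.

There will be *short steps*, which create no bichromatic edge, and *long steps*, which create exactly one. As long as fewer than $k-1$ long steps have been taken, apply the first of the following cases that holds.

1. **$r=t_j$ for some $0\le j\le h-1$.** Complete the colouring by giving colour $\bar c$ to just one subtree of height $j$ below $u$. This shows that $s$ is good, and we are done. In the remaining cases $r\ge2$, so $h\ge3$.

2. **$r<t_{h-2}$.** Take a short step. Give colour $c$ to one child subtree of $u$ and to the other child of $u$. Move to that child and keep $r$.

3. **$r=t_{h-2}+t_{h-3}+1$.** Then $r-1$ is the total size of two disjoint subtrees below $u$. Also $r+1=t_{h-1}-t_{h-3}$ is the size of a child subtree with a smaller subtree removed. Giving colour $\bar c$ to either of these sets adds at most two bichromatic edges. So $s-1$ and $s+1$ are good, and we are done by Lemma 4.

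4. **Otherwise,** take a long step. Here $t_{h-2}<r<t_{h-1}$, and $r$ is not the midpoint of this interval, which has length $2t_{h-3}+2$. Choose a child $v$ of $u$ and a child $u'$ of $v$. Give the other child subtree of $u$ colour $c$, and the other child subtree of $v$ colour $\bar c$. Exactly one of the following applies.
   - If $r-t_{h-2}\le t_{h-3}$, give $v$ and $u'$ colour $c$, and replace $r$ by $r-t_{h-2}$.
   - If $t_{h-1}-r\le t_{h-3}$, give $v$ and $u'$ colour $\bar c$, and replace $r$ by $t_{h-1}-r$.

   Move to $u'$, which has height $h-2$.

Both kinds of step preserve the stated property. We may therefore assume that the descent completes $k-1$ long steps and some number $z\ge0$ of short steps. The current vertex $u$ then has height
$$h=n-2k+2-z,$$
and one more bichromatic edge is allowed.

If $r$ equals some $t_j$, then $s$ is good as in case 1. Otherwise $t_{j-1}<r<t_j$ for some $2\le j\le h-1$. Giving colour $\bar c$ to a subtree of height $j-1$ or $j$ shows that $s$ lies between two good integers that differ by
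$$2^{j-1}\le2^{h-2}=H/2^{z+1}.$$
If $z\ge1$, this is at most $3k/4$, and Lemma 4 finishes the proof.

### 5.2. Recolouring the path

It remains to treat $z=0$ and $h\ge3$. The descent has then followed a path
$$u_1,v_1,u_2,v_2,\dots,u_{k-1},v_{k-1}$$
to the child $u$ of $v_{k-1}$. Let $P$ be the set of these $2k-2$ vertices. Each vertex of $P$ has one *side subtree*, namely its child subtree not containing $u$. In each pair $(u_i,v_i)$, one side subtree is entirely black and the other is entirely white.

The subtree $T(u)$ has $2H-1$ vertices, and each of its two child subtrees has $H-1$. Let $b$ be the total size of the black side subtrees, and put
$$W=|P\cup T(u)|=2H+2k-3.$$
By the property maintained in the descent, $0\le s-b\le W$.

We keep the colours of the side subtrees and colour $P\cup T(u)$ afresh, in several ways. The *value* of such a colouring is the number of black vertices in $P\cup T(u)$. If $u_i$ and $v_i$ receive the same colour, then exactly one of their two edges to side subtrees is bichromatic, whichever colour it is.

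**(i)** For $0\le i\le k-1$, colour the first $i$ pairs black and the rest of $P\cup T(u)$ white. There are at most $(k-1)+1=k$ bichromatic edges. The values are $0,2,\dots,2k-2$.

**(ii)** Colour one child subtree of $u$ black and the rest of $P\cup T(u)$ white. There are $k$ bichromatic edges, and the value is $H-1$.

**(iii)** Exchange black and white on $P\cup T(u)$ in (i) and (ii). There are still at most $k$ bichromatic edges. From (i) we get the values $2H-1,2H+1,\dots,W$, and from (ii) the value $H+2k-2$.

**(iv)** Let $i=\lfloor k/2\rfloor$, so that $1\le i\le k-1$. Give $u_i$ and all earlier vertices of $P$ the colour of the side subtree of $u_i$. Give $v_i$, all later vertices of $P$, and $u$ the colour of the side subtree of $v_i$. Colour one child subtree of $u$ black and the other white.

In (iv) the bichromatic edges are $u_iv_i$, one edge for each of the other $k-2$ pairs, and one edge below $u$. That is $k$ in all. The value $y$ is either $H+2i-2$ or $H+2k-1-2i$. Since $2i\in\{k-1,k\}$,
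$$H+k-3\le y\le H+k.$$

Thus $b+x$ is good for every entry $x$ of the sequence
$$0,\ 2,\ \dots,\ 2k-2,\quad H-1,\quad y,\quad H+2k-2,\quad 2H-1,\ 2H+1,\ \dots,\ W .$$
The sequence need not be monotone, but each entry exceeds its predecessor by at most $k+1$:

- The steps from $2k-2$ to $H-1$ and from $H+2k-2$ to $2H-1$ both equal $H-2k+1$. This is at most $k+1$ because $H\le3k$.
- The two steps involving $y$ are at most $k+1$ by the bounds on $y$.
- All other steps equal $2$.

The sequence starts at $0$ and ends at $W$. Hence its first entry $x$ with $x\ge s-b$ exists and satisfies $s\le b+x\le s+k$. Lemma 4 gives $\varphi(s)\le k$.

This proves (a) and completes the proof of Theorem 1. ∎
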